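\documentclass[a4paper,11pt]{elsarticle}

\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \def\@oddfoot{\reset@font\hfil\thepage\hfil}
  \let\@evenfoot\@oddfoot
}
\makeatother
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathcal{F}}
\def\G{\mathbb{G}}
\def\E{\mathbf{E}}
\def\En{\mathcal{E}}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{frontmatter}
\title{Pairing, rounding and sampling: a short proof of rapid mixing for half-regular restricted degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Kiss, Mikl\'os and Soukup proved that the swap Markov chain mixes rapidly on the realizations of a {\em half-regular} bipartite degree sequence, even when the edges of a 1-factor and of a star are {\em forbidden}. We give a short, self-contained proof of their theorem, with an explicit polynomial bound.

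We move from one realization to another along alternating trails, and stop only at vertices of the regular class other than the center of the star. Then every intermediate graph can be made into a realization by moving a single edge. The proof needs no sweeping of cycles, no matrices with entries $-1$ and $2$, and no auxiliary Markov chain.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
\noindent
An observed network is often judged by comparing it with random networks that have the same degrees. In many applications some connections are impossible from the outset, so the random network must also avoid a given set of vertex pairs. Erd\H{o}s, Kiss, Mikl\'os and Soukup (\cite{EKMS}) called this the {\bf restricted degree sequence problem}. Their main theorem says that a natural Markov chain samples the solutions in polynomial time if the degree sequence is bipartite and half-regular, and the forbidden pairs form a 1-factor and a star.

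In this paper we reprove that theorem in full, for the same chain. The original proof uses the multicommodity flow machinery of \cite{MES}, a sweeping procedure for alternating cycles, and a case analysis of matrices with entries $-1,0,1,2$. Ours consists of four short lemmas and the Cauchy--Schwarz inequality, and it uses no result from the literature. Its closest relative is the method of Amanatidis and Kleer (\cite{AK}) for problems without forbidden pairs. We mention only the earlier work that bears on the proof; Greenhill's survey (\cite{survey}) covers the wider subject.

Section~\ref{sec:degree} contains the definitions and two elementary lemmas. In Section~\ref{sec:MCMC} we recall the known results, define the chain and state the theorem. Section~\ref{sec:miles} constructs a random sequence of graphs between two realizations, and Section~\ref{sec:anal} analyzes it and completes the proof. Finally Section~\ref{sec:compare} compares the argument with the earlier ones and gives the origin of its ingredients.

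\section{The half-regular star+factor restricted degree sequences}\label{sec:degree}
\noindent
Let $U$ and $W$ be disjoint finite vertex classes and put $N=|U||W|$. By a {\em graph} we mean a subset of $U\times W$, and the {\bf distance} of graphs $G$ and $H$ is the size of their symmetric difference $G\sd H$. We are given a degree $d(v)$ for each vertex $v$, and a set $\F\subseteq U\times W$ of {\bf forbidden} pairs. The other pairs of $U\times W$ are the {\bf chords}. A {\bf realization} is a set of chords in which every vertex $v$ has degree $d(v)$. We denote the set of realizations by $\G$. To exclude trivialities we assume $|\G|\ge2$, so $N\ge 4$.

In the {\bf half-regular star+factor} problem, $\F$ is the union of a (partial) 1-factor and a (possibly empty) star with center $s\in U$, and the vertices of $U_0=U\setminus\{s\}$ have equal degrees. All we shall use is that
\begin{enumerate}
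\item[($\Psi$)] each vertex of $U_0$ lies in at most one forbidden pair;
\item[($\Phi$)] $d(u)=d(u')$ for all $u,u'\in U_0$.
\end{enumerate}

\begin{definition}
A cycle $C$ of chords {\bf alternates} in a realization $G$ if its chords are in turn inside and outside $G$. In this case $G\sd C$ is also a realization. A {\bf diagonal} of $C$ is a pair of $U\times W$ that joins two vertices of $C$ but does not belong to $C$. The step from $G$ to $G\sd C$ is a {\bf $C_4$-swap} if $C$ has length 4, and a {\bf $C_6$-swap} if $C$ has length 6 and its three diagonals are forbidden. Both are called {\bf swaps}, and realizations that differ by a swap are {\bf adjacent}.
\end{definition}

\noindent The first lemma is a version of \cite[Lemma 2.2]{EKMS}. We include its proof.

\begin{lemma}\label{th:swaps}
Two realizations $G,H$ at distance $2k>0$ are joined by a sequence of at most $k-1$ swaps.
\end{lemma}
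\begin{proof}
We use induction on $k$. Direct the edges of $G\setminus H$ towards $W$, and those of $H\setminus G$ towards $U$. All in-degrees equal the out-degrees, so there is a directed cycle $C$, and it alternates in $G$. If $C\ne G\sd H$, apply the induction hypothesis to $G, G\sd C$ and to $G\sd C,H$. So let $C=G\sd H$. If this is a swap, we are done.

Otherwise some diagonal $e$ of $C$ is a chord. For $k=3$ this holds by definition. For $k\ge4$ it follows from ($\Psi$), since a vertex of $U_0$ on $C$ lies in $k-2\ge2$ diagonals. The ends of $e$ cut $C$ into two paths of odd length. One of them begins and ends inside $G$, the other outside $G$. Adding $e$ to these paths we get two shorter cycles of total length $2k+2$, and one of them, say $C_1$, alternates in $G$. The other one is the symmetric difference of $G\sd C_1$ and $H$. By induction, $(k+1)-2$ swaps lead from $G$ through $G\sd C_1$ to $H$.
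\end{proof}

\begin{definition}
A {\bf near-realization} is a set of chords that has the prescribed degrees, except possibly at two vertices $u,u'\in U_0$, whose degrees are then $d(u)+1$ and $d(u')-1$. The set of near-realizations is $\G^+\supseteq\G$.
\end{definition}

\noindent The next lemma is the only place where half-regularity is needed.

\begin{lemma}[Rounding]\label{th:round}
Every $Z\in\G^+$ is at distance $0$ or $2$ from a realization.
\end{lemma}
\begin{proof}
Let $Z\notin\G$, with $u,u'$ as above. By ($\Phi$), at least two neighbors of $u$ are not neighbors of $u'$. By ($\Psi$), one of them, say $w$, forms a chord with $u'$. Replace $uw$ by $u'w$.
\end{proof}

\noindent Fix such a realization $\rho(Z)$ for every $Z\in\G^+$, with $\rho(Z)=Z$ for $Z\in\G$. Put $\beta=N^2/2$. There are $1+\binom N2\le\beta$ graphs at distance $0$ or $2$ from a given one, therefore
\begin{equation}\label{eq:fibre}
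|\rho^{-1}(G)|\le\beta\quad\text{for all }G\in\G,\qquad\text{and}\qquad |\G^+|\le\beta|\G|.
\end{equation}

\section{Sampling the realizations with the swap Markov chain}\label{sec:MCMC}
\noindent
The study of the mixing time of swap chains began with Kannan, Tetali and Vempala (1999, \cite{KTV}), who treated regular bipartite graphs. Regular graphs were handled by Cooper, Dyer and Greenhill (2007, \cite{CDG}), regular directed graphs by Greenhill (2011, \cite{green}), and half-regular bipartite graphs by Mikl\'os, Erd\H{o}s and Soukup (2013, \cite{MES}). Later work reached strongly stable (\cite{AK}) and $P$-stable (\cite{unified}) families of degree sequences. In 2026 Fu, Qin and Wang (\cite{FQW}) settled all bipartite degree sequences, and the corresponding result for simple graphs was announced in \cite{OAI}. These last two results do not allow forbidden pairs.

The {\bf Markov chain} of \cite{EKMS} moves on $\G$ as follows:
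\begin{enumerate}[(a)]
\item with probability $1/2$ it does nothing;
\item with probability $1/4$ it picks two vertices from each class uniformly at random, and makes the $C_4$-swap on them if there is one;
\item with probability $1/4$ it picks three vertices from each class uniformly at random, and makes the $C_6$-swap on them if there is one.
\end{enumerate}
In all other cases it stays where it is. A given $C_{2k}$-swap has probability $1/\bigl(4\binom{|U|}{k}\binom{|W|}{k}\bigr)$. So the transition matrix $P$ is symmetric, and
\begin{equation}\label{eq:prob}
P(G,H)\ge N^{-3}\quad\text{if $G$ and $H$ are equal or adjacent.}
\end{equation}
In particular, at most $N^3$ realizations are equal or adjacent to a given one.

The following is \cite[Theorem 4.1]{EKMS}, made quantitative.

\begin{theorem}\label{th:main}
The chain is rapidly mixing on every half-regular bipartite degree sequence with a forbidden star and a forbidden 1-factor. More precisely, its spectral gap is at least $N^{-14}$. For $0<\varepsilon<1$ and any initial realization, its distribution after $t\ge N^{14}\bigl(N+\ln(1/\varepsilon)\bigr)$ steps is within $\varepsilon$ of uniform in total variation.
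\end{theorem}

\noindent We shall join two random realizations by a short sequence of near-realizations, the {\em milestones}, and show that no milestone is concentrated on any one graph. The two lemmas above then turn this sequence into a swap sequence with the same property.

\section{The construction of the milestones}\label{sec:miles}
\noindent
Let $\Delta$ be a graph in which each vertex $v$ has an even degree $2k_v$. A {\bf pairing} $\psi$ of $\Delta$ partitions, at every vertex $v$, the edges at $v$ into $k_v$ {\bf couples}. If we always leave a vertex along the partner of the edge on which we entered it, then $\Delta$ falls into closed trails.

A trail repeats no edge, so two successive $U$-vertices on it are different. Hence every trail visits $U_0$, and these visits cut it into {\bf pieces} of the form
\[
u,w,u'\qquad\text{or}\qquad u,w,s,w',u'\qquad\qquad(u,u'\in U_0).
\]
For each $(\Delta,\psi)$ fix, once and for all, an order of the trails, and on each trail a direction and a starting visit to $U_0$. This puts the pieces in a list, whose length is at most $L=\lfloor N/2\rfloor$. For $0\le i\le L$ let $D_i(\Delta,\psi)$ be the edge set of the first $i$ pieces (all of $\Delta$ if the list is shorter than $i$). It will be important that this set depends on $\Delta$, $\psi$ and $i$ only.

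Now let $X,Y\in\G$ and $\Delta=X\sd Y$. At each vertex $v$, exactly $k_v$ edges of $\Delta$ belong to $X$ and $k_v$ belong to $Y$. Call $\psi$ {\bf alternating} if every couple has one edge from each. The number of alternating pairings is
\[
p(\Delta)=\prod_v k_v!\,.
\]
For an alternating $\psi$ we define the {\bf milestones} and their {\bf complements} by
\[
Z_i=X\sd D_i(\Delta,\psi),\qquad Z_i^*=Y\sd D_i(\Delta,\psi).
\]
Clearly $Z_0=X$, $Z_L=Y$, $|Z_i\sd Z_{i+1}|\le4$ and $Z_i\sd Z_i^*=\Delta$.

\begin{lemma}\label{th:near}
Both $Z_i$ and $Z_i^*$ are near-realizations. Every couple of $\psi$ has one edge in $Z_i$ and one in $Z_i^*$, with either no exception or two. Exceptional couples are at vertices of $U_0$.
\end{lemma}
\begin{proof}
Both graphs lie between $X\cap Y$ and $X\cup Y$, so they consist of chords. A couple is exceptional precisely when just one of its edges is in $D_i(\Delta,\psi)$. This set consists of complete trails and possibly a proper initial part $e_1,\dots,e_{2j}$ of one more trail, with both ends in $U_0$. Only the latter produces exceptions, namely the couple of $e_1$ at its first vertex and the couple of $e_{2j}$ at its last vertex.

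The trail alternates, so one of $e_1,e_{2j}$ is in $X$ and the other is in $Y$. Therefore one exceptional couple lies in $Z_i$ and the other in $Z_i^*$. So in each of the two graphs one degree in $U_0$ goes up by one and one goes down by one. (The changes cancel if they occur at the same vertex.) All other couples contribute to the degrees just as they do in $X$ and $Y$.
\end{proof}

\section{The analysis of the milestones}\label{sec:anal}
\noindent
From now on $X$ and $Y$ are independent uniform elements of $\G$, and, given these, $\psi$ is a uniformly chosen alternating pairing of $X\sd Y$.

\begin{lemma}\label{th:spread}
For every $i$ and every $Z\in\G^+$ we have $\Prob(Z_i=Z)\le\beta^2/|\G|$.
\end{lemma}
\begin{proof}
Fix also $Z^*\in\G^+$, and consider the outcomes $(X,Y,\psi)$ with $Z_i=Z$ and $Z_i^*=Z^*$. In all of them $X\sd Y$ is the same graph $\Delta=Z\sd Z^*$, so each has probability $1/(|\G|^2p(\Delta))$. Such an outcome is determined by $\psi$, because $X=Z\sd D_i(\Delta,\psi)$ and $Y=X\sd\Delta$. So we have to count the possible pairings.

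Color both ends of an edge of $\Delta$ red if the edge is in $Z$, and blue if it is in $Z^*$. By Lemma~\ref{th:near}, $\psi$ couples red ends with blue ends at every vertex, possibly after we change the color of the $U$-ends of two edges, one from each exceptional couple. This leaves at most $1+\binom N2\le\beta$ colorings. For each of them, at most $\prod_v k_v!=p(\Delta)$ pairings couple red with blue everywhere. Hence
\[
\Prob(Z_i=Z,\ Z_i^*=Z^*)\le\frac{\beta\,p(\Delta)}{|\G|^2\,p(\Delta)}=\frac{\beta}{|\G|^2}.
\]
The complement $Z_i^*$ always lies in $\G^+$. Summing over $Z^*\in\G^+$ and using (\ref{eq:fibre}) gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The realizations $\rho(Z_i)$ and $\rho(Z_{i+1})$ are at distance at most $2+4+2=8$. By Lemma~\ref{th:swaps} they are joined by at most three swaps. Repeating terms where necessary, we obtain a random sequence of realizations
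\[
X=G_0,G_1,\dots,G_{3L}=Y,\qquad G_{3i}=\rho(Z_i),
\]
in which consecutive terms are equal or adjacent. Each $G_t$ is equal or adjacent to $\rho(Z_i)$, where $i$ is the integer nearest to $t/3$. So, by (\ref{eq:prob}) and (\ref{eq:fibre}), the event $G_t=G$ leaves at most $N^3\beta$ possibilities for $Z_i$. Lemma~\ref{th:spread} gives
\begin{equation}\label{eq:load}
\Prob(G_t=G)\le\frac{N^3\beta^3}{|\G|}=\frac{N^9}{8|\G|}\qquad\text{for all $t$ and all $G\in\G$.}
\end{equation}

For $f:\G\to\mathbb R$ let $\Var(f)$ be its variance under the uniform distribution, and put
\[
\En(f)=\frac1{2|\G|}\sum_{G,H\in\G}P(G,H)\bigl(f(G)-f(H)\bigr)^2.
\]
By (\ref{eq:load}) and (\ref{eq:prob}),
\[
\E\bigl(f(G_t)-f(G_{t+1})\bigr)^2\le\frac{N^9}{8|\G|}\sum_{G}\ \sum_{H\text{ adjacent to }G}\bigl(f(G)-f(H)\bigr)^2\le\frac{N^{12}}4\,\En(f).
\]
As $3L\le 3N/2$, the Cauchy--Schwarz inequality yields
\[
\Var(f)=\frac12\,\E\bigl(f(X)-f(Y)\bigr)^2\le\frac{3L}2\sum_{t=0}^{3L-1}\E\bigl(f(G_t)-f(G_{t+1})\bigr)^2\le N^{14}\,\En(f).
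\]

The rest is standard. If $f$ is an eigenvector of $P$ with mean zero and eigenvalue $\lambda$, then $\En(f)=(1-\lambda)\Var(f)$, so $\lambda\le1-N^{-14}$. Also $\lambda\ge0$, since $2P-I$ is a stochastic matrix. Thus after $t$ steps the Euclidean distance of the distribution from uniform is at most $e^{-t/N^{14}}$, and the total variation distance is at most $\sqrt{|\G|}\,e^{-t/N^{14}}$. Since $|\G|\le2^N$, the theorem follows.
\end{proof}

\begin{remark}
The proof never uses that a vertex of $W$ lies in few forbidden pairs. Moreover, Lemma~\ref{th:round}, and with it the theorem, stays true if the degrees in $U_0$ take two consecutive values and no vertex of $U_0$ with the larger value lies in a forbidden pair. This includes the almost half-regular sequences of \cite{EMT}.
\end{remark}

\section{Comparison with the earlier proofs}\label{sec:compare}
\noindent
Most of our tools are known. Bounding a spectral gap by random paths is Sinclair's multicommodity flow method (\cite{S92}). Encoding a pair of states by an intermediate state and its complement is due to Jerrum and Sinclair (\cite{JS89}), who also worked with graphs of almost correct degrees (\cite{JS90}). Averaging over pairings is used in \cite{CDG,MES,AK} and in McQuillan's winding method (\cite{McQ}). The step in Lemma~\ref{th:round} is the familiar hinge flip, which appears with a forbidden matching in \cite{ELNS}. The idea of projecting paths from a larger state space back to the realizations comes from Feder, Guetz, Mihail and Saberi (\cite{FGMS}) and from Amanatidis and Kleer (\cite{AK}).

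The simplification comes from the choice of the milestones. In \cite{EKMS}, as in \cite{MES,unified}, the intermediate graphs are realizations throughout. To achieve this, the trails are refined into cycles and swept with the help of chords outside $X\sd Y$. The complement is then no longer a graph, and it has to be repaired case by case. In \cite{AK} the complement is a graph, but any vertex may have a wrong degree. One therefore analyzes the Jerrum--Sinclair chain, proves strong stability for the family at hand, and transforms the flow. Here the wrong degrees are always one surplus and one deficit inside $U_0$. The center of the star and the irregular class $W$ are passed through without stopping. As a result the single edge move of Lemma~\ref{th:round} repairs both the path and its complement, and the star costs nothing beyond pieces of length four.

The spectral method of \cite{FQW} gives a far better bound when $\F$ is empty. It rests on the inequality that, for $|U|=3$, the chain that resamples the neighborhoods of two random vertices of $U$ has gap at least $1/3$. This can fail with a forbidden matching. Take $|U|=|W|=3$, all degrees $1$, and two disjoint forbidden pairs. The three realizations form a path with transition probabilities $1/6$, so the gap is $1/6$.

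\end{document}
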